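\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Trapping and collapse of closed domain walls around matter lumps in solitonic symmetron models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work we use the full nonlinear field equation to determine when a central matter lump can keep a closed domain wall from collapsing. For walls between mirror vacua, such as the $\varphi^4$ symmetron wall, we prove that no equilibrium exists, whatever the shape and thickness of the wall and the density of the lump. With any amount of friction the enclosed domain disappears. For the sine-Gordon, double sine-Gordon and $\varphi^6$ walls, whose vacua couple unequally to matter, we obtain an explicit condition under which the bubble never collapses. It holds at finite thickness and without spherical symmetry, and it is sharp for thin walls. In that limit, apart from borderline cases, a static wall exists if and only if $\Delta A\,\sup r\rho>2\sigma$, where $\sigma$ is the tension and $\Delta A$ is the jump of the coupling function. We also find exactly which bubbles released from rest survive. Finally, we extend the obstruction for mirror walls to spherical solutions of the coupled Einstein--scalar--fluid equations, and the survival criterion to walls moving in the gravitational field of the lump.
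\end{abstract}

\maketitle

\section{Introduction}

Light scalar fields coupled to matter appear in many attempts to account for the cosmic acceleration. They mediate a fifth force, which must be screened in dense environments. In the chameleon mechanism this happens through a density-dependent mass \cite{KW}, and in the symmetron model through the restoration of a $Z_2$ symmetry \cite{OP,HK}. Since the symmetry is broken at low density, the symmetron admits domain walls, and these feel the matter around them. In vacuum a closed wall shrinks, and Derrick's theorem \cite{Derrick} excludes an equilibrium. It is natural to ask whether matter can change this outcome.

Llinares and Pogosian \cite{LP} and Pearson \cite{Pearson} found that symmetron walls attach to overdensities, an effect later studied in laboratory \cite{LB} and cosmological \cite{CAK} settings. The thin-wall argument of \cite{LP} stabilises a spherical wall where the density grows outward fast enough. Peyravi, Riazi and Lobo \cite{PRL} considered instead a central lump, with the sine-Gordon (SG), double sine-Gordon (DSG), $\varphi^4$ and $\varphi^6$ potentials. From spherical simulations they concluded that the lump can prevent the collapse by repelling the wall. They gave no criterion for this, and left open the combined effect of gravity and the matter coupling.

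Later numerical work found stable walls on matter shells, but collapse for a centrally peaked profile \cite{PS}. Metastable walls were obtained in special curved backgrounds \cite{AP}, and unstable ones around dense spheres in a false vacuum \cite{ABGS}. Bubbles confined to stars have been studied with thin-wall estimates and simulations \cite{HH,BSSSW}, using the balance of surface and volume energy familiar from vacuum decay \cite{Coleman}. On the rigorous side, Jerrard \cite{Jerrard} and Galv\~ao-Sousa and Jerrard \cite{GJ} derived thin-wall motion from the field equation over finite times. For a variable density, the theorem of \cite{GJ} requires $A'\propto\sqrt V$ between the vacua, which the symmetron coupling does not satisfy.

In the present paper we show that the outcome depends on which vacua the wall joins. A central lump cannot hold a wall between mirror vacua. It can hold a wall whose inner vacuum has the smaller coupling to matter, and we prove that it then does so for all time and against non-spherical perturbations. We also prove matching non-existence and collapse statements, so that the thresholds are sharp for thin walls. To our knowledge, neither the obstruction nor the all-time criterion has been established before.

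The paper is organised as follows. Section \ref{model} fixes the model. Section \ref{mirror} treats walls between mirror vacua, and Section \ref{unequal} treats walls between unequally coupled vacua. Gravity is included in Section \ref{gravity}, and we conclude in Section \ref{concl}.

\section{The model and its domain walls}\label{model}

\subsection{General formalism}

The field $\varphi$ has potential $V$, and matter couples to the metric $A^2(\varphi)g_{\mu\nu}$. In flat spacetime, with a static non-relativistic density $\rho$, the field equation is
\begin{equation}\label{eom}
\varphi_{tt}-\nabla^2\varphi+f(x,\varphi)=0,\qquad f(x,s)=V'(s)+\rho(x)A'(s).
\end{equation}
We assume that $V\ge0$ and $A>0$ are smooth and even, with $A'(s)>0$ for $s>0$, and that $V''>0$ at each zero of $V$. We call these zeros vacua. At large field we require $|V'|+|A'|\le C(1+|s|^5)$ and $\int^\infty\sqrt V\,ds=\infty$. Here and below $C$ denotes a constant that may change from line to line.

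The density is non-negative, Lipschitz, integrable and not identically zero. We call it a \emph{central lump} if it is a non-increasing function of $r=|x|$, smooth for $r>0$. In that case $\rho_0$ is the central density and $m(R)$ is the mass within radius $R$.

The field tends to a vacuum $v$ at infinity, and by parity we take $v\ge0$. The conserved energy is
\begin{equation}\label{energy}
E=\int\Big\{\tfrac12\varphi_t^2+\tfrac12|\nabla\varphi|^2+V(\varphi)+\rho\,[A(\varphi)-A(v)]\Big\}d^3x .
\end{equation}
The last term contributes at least $-[A(v)-A(0)]\int\rho$. Moreover $\psi=\varphi-v$ obeys $\psi^2\le C[V(\varphi)+\psi^6]$. By the Sobolev inequality, a bound on $E$ therefore bounds both $\int V$ and $\|\psi\|_{H^1}$. Time-dependent solutions are taken with $(\psi,\psi_t)$ continuous in $H^2\times H^1$, which justifies the energy identities used below. Statements about them hold throughout their interval of existence.

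\subsection{The four potentials}

The models of \cite{PRL} have $A=1+\varphi^2/2M^2$, $\rho=\rho_0e^{-r/r_0}$ and
\begin{equation}
\begin{aligned}
V_{\rm SG}&=1-\cos\varphi, & V_{\rm DSG}&=1-\cos\varphi+\varepsilon(1-\cos2\varphi),\\
V_{\varphi^4}&=\tfrac12(1-\varphi^2)^2, & V_{\varphi^6}&=\tfrac12\varphi^2(1-\varphi^2)^2 .
\end{aligned}
\end{equation}
With $\varepsilon>-1/4$, as in the simulations of that paper, all four satisfy our assumptions. Their walls are of two kinds. The $\varphi^4$ wall joins the \emph{mirror vacua} $-v$ and $v$, at which $A$ takes the same value. The other three join an inner vacuum $0$ to the adjacent vacuum $v$, with $v=2\pi$ for SG and DSG and $v=1$ for $\varphi^6$. These vacua are \emph{unequally coupled}, since $A(0)<A(v)$.

\section{Walls between mirror vacua}\label{mirror}

\subsection{Absence of static walls}

In this section we need less than spherical symmetry. We assume only that $\rho$ is even in one Cartesian coordinate $x_1$ and non-increasing in $|x_1|$.

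\medskip\noindent\textbf{Result 1.} \emph{Every static solution that tends to $v$ at infinity satisfies $|\varphi|\le v$. If $v>0$, then $\varphi$ is everywhere positive, even in $x_1$ and non-decreasing in $|x_1|$. In particular, around a central lump it is a non-decreasing function of $r$ alone.}\medskip

We begin with the bound. Put $u=|\varphi|$, so that $\nabla^2u\ge V'(u)$ wherever $u>0$, and suppose that $u_*=\max u>v$. If $u_*$ is a vacuum, the strong maximum principle \cite{GT} makes $u$ constant, which is impossible. Otherwise choose $s_0$ slightly above the largest vacuum below $u_*$, so that $V'(s_0)>0$ and $V>V(s_0)$ on $(s_0,u_*]$. The even solution of $\Psi''=V'(\Psi)-\delta$ with $\Psi(0)=s_0$ satisfies
\begin{equation}
\tfrac12\Psi'^2=V(\Psi)-V(s_0)-\delta(\Psi-s_0).
\end{equation}
For small $\delta>0$ it rises to $u_*$ in a finite distance and arrives with non-zero slope. Let $X$ be the inverse of this rising branch.

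Since $s_0>v$, the set $\{u\ge s_0\}$ is compact, and on it $X(u(x))-x_1$ attains a maximum $c_0$ at some point $x_*$. We cannot have $u(x_*)=u_*$, for then $x_*$ would be an interior point at which this function has gradient $(-1,0,0)$. Hence $u(x)\le\Psi(x_1+c_0)$ near $x_*$, with equality at $x_*$. This gives $\nabla^2u\le V'(u)-\delta$ at $x_*$, a contradiction. Thus $|\varphi|\le v$.

Now let $v>0$. We use the method of moving planes \cite{GNN,LN}. It is usually applied to solutions known to have one sign. Here we compare the field with the \emph{absolute value} of its reflection, and the sign comes out as a conclusion. For $\lambda\ge0$ let $x^\lambda=(2\lambda-x_1,x_2,x_3)$ and
\begin{equation}
z_\lambda(x)=\varphi(x)-|\varphi(x^\lambda)|,\qquad x_1\ge\lambda .
\end{equation}
Since $f$ is odd in the field, Kato's inequality \cite{Kato}, $\nabla^2|\varphi|\ge{\rm sgn}(\varphi)\nabla^2\varphi$, gives $\nabla^2u\ge f(x,u)$ in the weak sense. Also $\rho(x^\lambda)\ge\rho(x)$ and $A'(u)\ge0$. Therefore
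\begin{equation}\label{super}
\nabla^2z_\lambda\le f(x,\varphi(x))-f(x,u(x^\lambda))=c_\lambda(x)\,z_\lambda ,
\end{equation}
where the difference quotient $c_\lambda$ is bounded.

There is a radius $R_*$, independent of $\lambda$, beyond which $\varphi>0$ and $z_\lambda$ has no negative interior minimum. Indeed, at a distant point with $z_\lambda<0$ both values $\varphi(x)<u(x^\lambda)\le v$ are close to $v$, and $\rho$ is small. Then $c_\lambda>0$, so that $\nabla^2z_\lambda<0$. Furthermore $z_\lambda\to0$ at infinity, and $z_\lambda=0$ on the plane $x_1=\lambda$ if $\varphi\ge0$ there. It follows that $z_\lambda\ge0$ for $\lambda>R_*$.

Let $\Lambda\ge0$ be the least number such that $z_\lambda\ge0$ for all $\lambda\ge\Lambda$, and suppose that $\Lambda>0$. Since $z_\Lambda\ge0$, we have $\varphi\ge0$ for $x_1\ge\Lambda$, and the strong maximum principle gives $\varphi>0$ for $x_1>\Lambda$. If $z_\Lambda\equiv0$, the field equations at $x$ and $x^\Lambda$ imply $\rho(x^\Lambda)=\rho(x)$. The density is then symmetric about two parallel planes and hence periodic, which is impossible. So $z_\Lambda>0$ in the open half-space by (\ref{super}), and Hopf's lemma gives it a strictly positive inward derivative at every point of the plane.

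At a zero of $\varphi$ on the plane, that derivative would be
\begin{equation}
\partial_1\varphi-|\partial_1\varphi|\le0 .
\end{equation}
The plane therefore contains no zero. On it $\varphi>0$ and $2\partial_1\varphi=\partial_1z_\Lambda>0$, and $\varphi$ is also positive on all nearby planes.

By the definition of $\Lambda$, there are now $\lambda_n\uparrow\Lambda$ such that $z_{\lambda_n}$ has a negative interior minimum at a point $x_n$, with $|x_n|\le R_*$. At a limit point $z_\Lambda\le0$, so that point lies on the plane. The relation $\partial_1z_{\lambda_n}(x_n)=0$ then gives $\partial_1\varphi=0$ there, a contradiction. Hence $\Lambda=0$.

Repeating the argument from the other side gives $\varphi(x_1,x_2,x_3)\ge|\varphi(-x_1,x_2,x_3)|$ for all $x$. So $\varphi$ is even and non-negative, and it is positive by the strong maximum principle. Monotonicity follows from $z_\lambda\ge0$. For a central lump every direction can serve as $x_1$. This proves Result 1.

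A wall between mirror vacua requires a change of sign. Thus a central lump supports no such wall, stable or unstable, of any shape or thickness. The same holds for discs and rings that thin out away from their mid-plane, and for any collection of spherical lumps with coplanar centres. In particular, pinning a closed wall on such halos, as proposed in \cite{LP}, needs at least four of them. The bound $|\varphi|\le v$ also excludes the SG, DSG and $\varphi^6$ walls with their two vacua interchanged.

\subsection{Evolution with friction}

The static statement has a dynamical counterpart. Add to the left side of (\ref{eom}) a term $\Gamma\varphi_t$, with any constant $\Gamma>0$, and let $v>0$.

\medskip\noindent\textbf{Result 2.} \emph{For every global solution, the volume of the region $\{\varphi\le0\}$ tends to zero as $t\to\infty$.}\medskip

Since $\dot E=-\Gamma\int\varphi_t^2$ and $E$ is bounded below, $\psi$ stays bounded in $H^1$ and $\int_0^\infty\|\varphi_t\|_2^2\,dt<\infty$. Tile space by unit cubes $Q$, and let $\nu_Q$ be the volume of $\{\varphi\le0\}\cap Q$. Then $\nu_Q\le v^{-6}\int_Q\psi^6\le C\|\psi\|^6_{H^1(Q)}$, and so $\sum\nu_Q\le C(\sup\nu_Q)^{2/3}$. If the claim fails, there are times $t_n\to\infty$ and cubes with centres $x_n$ on which $\nu_Q$ is bounded away from zero.

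Along a subsequence, $\varphi(t_n+t,x_n+x)$ converges locally in $L^5$, for $0\le t\le1$, to a time-independent field in $v+H^1$. The limit is non-positive on a set of positive volume. It solves the static equation, either with a translate of $\rho$ or with $\rho=0$. By elliptic regularity \cite{BK} it is a classical solution tending to $v$. It is therefore positive by Result 1, or equal to $v$ by Derrick's theorem. Both cases are contradictory.

\section{Walls between unequally coupled vacua}\label{unequal}

We now let $0$ and $v>0$ be adjacent vacua, and take $\rho$ to be a central lump. Put $q=\sqrt{2V}$ and, for $0\le s\le v$,
\begin{equation}
\sigma=\int_0^vq\,ds,\qquad w(s)=\frac1\sigma\int_s^vq\,ds',\qquad a(s)=A(v)-A(s),\qquad\Delta A=a(0).
\end{equation}
Matter has lower energy inside the bubble than outside it, and so exerts a pressure $\rho\,\Delta A$ on the wall. The usual thin-wall estimate of the energy of a bubble at rest is then
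\begin{equation}\label{thin}
{\cal E}(R)=4\pi\sigma R^2-\Delta A\,m(R).
\end{equation}
We shall show that this function controls the field equation itself.

\subsection{An energy barrier at finite thickness}

For an arbitrary configuration, let $u=\min(|\varphi|,v)$ and define the effective radius $\bar R$ by
\begin{equation}\label{Rbar}
\frac{4\pi}3\bar R^3=\int w(u)^{3/2}\,d^3x .
\end{equation}
The integrand is $1$ in the inner vacuum and $0$ in the outer one. It is bounded by $C|\psi|^3$, so $\bar R$ depends continuously on $\psi\in L^3$. For $0<\theta\le1$ we also define
\begin{equation}\label{Etheta}
{\cal E}_\theta(R)=4\pi\sigma\sqrt{1-\theta}\,R^2-\Delta A\,m(R)-\frac{b^2}{2\theta}\int\rho^2d^3x,\qquad
b=\sup_{0<s<v}\frac{a(s)-\Delta A\,w(s)^{3/2}}{q(s)} .
\end{equation}
The constant $b$ is finite, because the numerator is Lipschitz and vanishes at both vacua, where $q$ vanishes linearly.

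\medskip\noindent\textbf{Result 3.} \emph{Every configuration satisfies $E\ge{\cal E}_\theta(\bar R)$. Suppose that the initial data have $\bar R>R_1>0$ and $E<{\cal E}_\theta(R_1)$ for some $\theta$. Then $\bar R(t)>R_1$ at all times. In that case there is also a static spherical solution with $\bar R>R_1$ which minimises $E$ among all configurations with $\bar R\ge R_1$, spherical or not.}\medskip

Dropping $\varphi_t$ and replacing $\varphi$ by $u$ raises no term of (\ref{energy}). Pointwise we have
\begin{equation}
\rho\,a(u)\le\Delta A\,\rho\,w^{3/2}+\theta V+\frac{b^2\rho^2}{2\theta},\qquad
\tfrac12|\nabla u|^2+(1-\theta)V\ge\sigma\sqrt{1-\theta}\,|\nabla w| ,
\end{equation}
the second being Bogomolny's inequality \cite{Bog}. The isoperimetric inequality in its Sobolev form \cite{FF} gives
\begin{equation}\label{iso}
\int|\nabla w|\ge(36\pi)^{1/3}\Big(\int w^{3/2}\Big)^{2/3}=4\pi\bar R^2 .
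\end{equation}
Since $0\le w^{3/2}\le1$ and $\rho$ is non-increasing, (\ref{Rbar}) implies $\int\rho\,w^{3/2}\le m(\bar R)$. Combining these estimates yields $E\ge{\cal E}_\theta(\bar R)$. As $E$ is conserved and $\bar R(t)$ is continuous, $\bar R$ can never reach $R_1$. This is a potential-well argument in the spirit of \cite{PaSa,KS}.

For the static solution, take a minimising sequence with $\bar R\ge R_1$. Truncate it as above, and replace $v-u$ by its symmetric decreasing rearrangement. This preserves $\bar R$ and $\int V$, does not increase the gradient energy, and does not decrease $\int\rho\,a(u)$ \cite{LL}. A sequence of radial functions bounded in $H^1$ has a subsequence that converges weakly in $H^1$, strongly in $L^3$ and almost everywhere \cite{Strauss}. Hence $\bar R$ passes to the limit. The energy is lower semicontinuous, by Fatou's lemma for $V$ and dominated convergence for the matter term. The limit is therefore a minimiser. Its energy is below ${\cal E}_\theta(R_1)$, so the constraint is inactive and it solves the field equation. This proves Result 3.

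The bound is already useful for $\rho_0/M^2\sim1$ and initial radius $R_0=25$, the regime of \cite{PRL}. For $\varphi^6$ we have $\sigma=1/4$, $w=(1-s^2)^2$ and $b^2=8/(27M^4)$. Take $\rho/M^2=e^{-r/10}$ and the kink $\varphi=[1+e^{-2(r-25)}]^{-1/2}$ at rest. Its planar energy profile has mean position $24.5$ and variance $(\pi^2-3)/12$, so the gradient and potential terms sum to less than $1900$. The matter term is below $-0.498\,m(22)/M^2<-4700$. Thus $E<-2800$ and $\bar R(0)>21$, whereas ${\cal E}_1(14)>-2600$. This bubble keeps $\bar R>14$ at all times.

\subsection{A necessary condition for equilibrium}

We next ask how much matter is needed. By Result 1, every static solution is radial, with $p=\varphi'\ge0$ and central value $\varphi_c\in(0,v]$.

\medskip\noindent\textbf{Result 4.} \emph{Every static solution satisfies $V(\varphi_c)\le\rho_0\,a(\varphi_c)$ and}
\begin{equation}\label{nec}
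a(\varphi_c)\,\sup_r r\rho(r)\ \ge\ \int_{\varphi_c}^v\max\Big\{\sqrt3\,q,\ q+\sqrt{(q^2-2\rho_0a)_+}\Big\}\,ds .
\end{equation}

To see this, let $H=p^2/2-V$, so that $H'=-2p^2/r+\rho A'p$. Integrating from $r$ to infinity, where $\liminf H\ge0$, gives
\begin{equation}\label{Hlow}
H(r)\ge-\rho(r)\,a(\varphi(r)).
\end{equation}
At $r=0$ this is the first claim, and in general it gives $p^2\ge q^2-2\rho_0a$. Next,
\begin{equation}
(rH)'=-\tfrac32p^2-\tfrac12q^2+r\rho A'p ,
\end{equation}
and $\liminf_{r\to\infty}rH\ge0$ by (\ref{Hlow}). Hence $\int_0^\infty(\frac32p^2+\frac12q^2)\,dr\le a(\varphi_c)\sup r\rho$. The integrand is at least $\sqrt3\,pq$ and at least $p(q+p)$. Changing variable by $ds=p\,dr$ gives (\ref{nec}).

\subsection{Sharp thresholds for thin walls}

The sufficient and necessary conditions meet when the lump is much wider than the wall. Let $\rho=\eta\varrho(\eta r)$, with $\varrho$ a fixed central lump and $\eta\to0$. In this scaling pressure and tension compete, and $\sup r\rho$ is independent of $\eta$. Measuring lengths and times in units of $\eta^{-1}$, and energies and masses in units of $\eta^{-2}$, we obtain
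\begin{equation}\label{scaled}
\eta(\varphi_{tt}-\nabla^2\varphi)+V'/\eta+\varrho A'=0 .
\end{equation}
From now on ${\cal E}$ is computed with $\varrho$. By a bubble released at $R_0$ we mean the data $\varphi=\Phi((r-R_0)/\eta)$, $\varphi_t=0$, where $\Phi'=q(\Phi)$ is the kink from $0$ to $v$.

\medskip\noindent\textbf{Result 5.} \emph{(i) If $\Delta A\sup r\varrho>2\sigma$, then for small $\eta$ there is a static wall which is a local minimum of the energy, with $\varphi_c\to0$. If $\Delta A\sup r\varrho<2\sigma$, all static solutions tend uniformly to $v$ as $\eta\to0$.}

\emph{(ii) Suppose ${\cal E}(R_1)>{\cal E}(R_0)$ for some $0<R_1<R_0$. Then for small $\eta$ the bubble released at $R_0$ has $\bar R(t)>R_1$ at all times. This survives any perturbation of the data that keeps $\bar R(0)>R_1$ and adds less energy than $[{\cal E}(R_1)-{\cal E}(R_0)]/2$.}

\emph{(iii) Suppose ${\cal E}(R)<{\cal E}(R_0)$ for all $0\le R<R_0$, and ${\cal E}'(R_0)>0$. Then the bubble collapses. More precisely, the inward solution of}
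\begin{equation}\label{orbit}
4\pi\sigma R^2\gamma-\Delta A\,m(R)={\cal E}(R_0),\qquad\gamma=(1-\dot R^2)^{-1/2},\qquad R(0)=R_0,
\end{equation}
\emph{reaches zero at a finite time $T_c$, and $\bar R(t)\to R(t)$ as $\eta\to0$ for every $0\le t<T_c$.}\medskip

In the new units the last term of ${\cal E}_\theta$ carries a factor $\eta$. With $\theta=\sqrt\eta$ we get ${\cal E}_\theta(R)={\cal E}(R)+O(\sqrt\eta)$ for bounded $R$. The released bubble has $E\to{\cal E}(R_0)$ and $\bar R\to R_0$, so (ii) follows from Result 3.

For (i), note that ${\cal E}'=4\pi R\,(2\sigma-\Delta A\,R\varrho)$. Above the threshold ${\cal E}$ decreases somewhere, so Result 3 provides a minimiser with $\bar R>R_1$ and $\int V=O(\eta)$. On any interval $[\delta,v]$ with $\delta>0$ we have $w^{3/2}\le CV$, and therefore $\varphi_c<\delta$ for small $\eta$. Conversely, $\rho_0=O(\eta)$, so by Result 4 the values $\varphi_c$ can accumulate only at $0$ or $v$. If they accumulate at $0$, then (\ref{nec}) becomes $\Delta A\sup r\varrho\ge2\sigma$ in the limit. This proves (i).

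\subsection{Collapse above the barrier}\label{collapse}

Energy conservation alone does not give (iii), since the wall might radiate its excess energy and stall. We exclude this by adapting the weighted energy method of \cite{Jerrard,GJ}. The additional step needed for a general coupling is the decomposition (\ref{split}) below.

Under the hypotheses of (iii), Eq.~(\ref{orbit}) gives $\gamma>1$ for $R<R_0$. The turning point at $R_0$ is simple and $\gamma\to\infty$ as $R\to0$, so $T_c$ is finite. Differentiating (\ref{orbit}) gives
\begin{equation}\label{acc}
\gamma^3\ddot R+2\gamma/R=k\varrho(R),\qquad k=\Delta A/\sigma .
\end{equation}
Fix $T<T_c$. The constants below may depend on $T$ but not on $\eta$.

Write $e=\frac\eta2(\varphi_t^2+\varphi_r^2)+V/\eta$, so that $\int r^2e\,dr\le C$. The function $F(s)=\int_0^sq$ is strictly increasing and unbounded, and the first derivatives of $F(\varphi)$ are bounded by $e$. Thus $|F(\varphi)-F(v)|\le C/r^2$, and $\varphi$ is uniformly bounded away from the origin.

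In a thin strip about the curve $r=R(t)$, $0\le t\le T$, introduce its proper time $\tau$ and the outward normal distance $y$. The metric of the $(t,r)$ plane becomes $-h^2d\tau^2+dy^2$, with $h=1+y\gamma^3\ddot R$. Equation (\ref{acc}) states that
\begin{equation}\label{cancel}
{\cal K}\equiv\partial_y\ln(hr^2)=k\varrho+O(y).
\end{equation}
Let $\tilde e=\frac\eta2(\varphi_\tau^2/h^2+\varphi_y^2)+V/\eta$. Multiplying (\ref{scaled}) by $\varphi_\tau$ gives
\begin{equation}\label{local}
\partial_\tau\tilde e-\partial_y(\eta\varphi_\tau\varphi_y)=\varphi_\tau(\eta{\cal K}\varphi_y-\varrho A')+O(\eta\varphi_\tau^2).
\end{equation}

Let $\hat q$ equal $q$ on $[0,v]$ and vanish elsewhere. The departure from a kink is measured by
\begin{equation}
P=\sqrt\eta\,\varphi_\tau/h,\qquad B=\sqrt\eta\,\varphi_y-\hat q/\sqrt\eta,\qquad U=(V-\hat q^2/2)/\eta\ge0 .
\end{equation}
Consider the one-forms
\begin{equation}
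\begin{aligned}
\omega_1&=(1+y^2)(\tilde e\,dy+\eta\varphi_\tau\varphi_y\,d\tau)-\hat q\,d\varphi\\
&=\big[\tfrac12(P^2+B^2)+U\big]dy+PB\,h\,d\tau+y^2(\tilde e\,dy+\eta\varphi_\tau\varphi_y\,d\tau),\\
\omega_2&=r^2(e\,dr+\eta\varphi_t\varphi_r\,dt).
\end{aligned}
\end{equation}
Set $\omega=\chi\omega_1+(1-\chi)\omega_2$, where $\chi(y)$ is a cutoff supported in the strip and equal to $1$ near $y=0$. Let $D\,dr$ be the restriction of $\omega$ to a line of constant $t$. These lines are uniformly spacelike in the strip, so on them $h|d\tau|\le c|dy|$ with $c<1$. Consequently
\begin{equation}\label{coer}
P^2+B^2+U+y^2\tilde e\le CD\quad\text{in the strip},\qquad r^2e\le CD\quad\text{where }\chi\ne1 .
\end{equation}

We estimate $I(t)=\int_0^\infty D\,dr$ by Stokes' theorem, which requires a bound on $d\omega$. Decompose
\begin{equation}\label{split}
A'(s)=\kappa(s)\,q(s)+J'(s),
\end{equation}
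where $\kappa$ is constant between consecutive vacua, and is chosen so that $J$ vanishes at every vacuum. Beyond an outermost vacuum we set $\kappa=0$. Then $\kappa=k$ on $[0,v]$, and $|J|\le Cq$ on bounded sets. The contributions to $d\omega$ are as follows.

First, the term $d\chi\wedge(\omega_1-\omega_2)$ is $O(D)$ by (\ref{coer}).

Second, $\hat q\,d\varphi$ is closed, so $\chi\,d\omega_1$ is computed from (\ref{local}). Differentiating the weight produces $-2y\eta\varphi_\tau\varphi_y$. This and the remainder in (\ref{local}) are $O(D)$. Apart from the term containing $J$, what is left is a bounded multiple of
\begin{equation}
\varphi_\tau(\eta{\cal K}\varphi_y-\varrho\kappa q)=hP\Big[{\cal K}B+\frac{{\cal K}\hat q-\varrho\kappa q}{\sqrt\eta}\Big].
\end{equation}
The fraction is $O(|y|\sqrt{\tilde e})$ for $0\le\varphi\le v$, by (\ref{cancel}), and $O(\sqrt U)$ otherwise. So this expression is also $O(D)$.

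Third, $d\omega_2=-r^2\varrho\,\partial_tA\;dt\wedge dr$. Let $\zeta(r)$ be a cutoff equal to $1$ near the origin and supported away from the strip. The part proportional to $\zeta$ contributes $-\big[\int r^2\zeta\varrho\,(A(\varphi)-A(0))\,dr\big]_0^t$. Since $A\ge A(0)$, this is at most the initial value of the integral, which is exponentially small. In the remaining part $\varphi$ is bounded and we use (\ref{split}). The term containing $\kappa q\varphi_t$ is $O(r^2e)$, and hence $O(D)$.

Finally, the terms containing $J$ are first derivatives of $J(\varphi)$ with fixed smooth coefficients. Outside the strip they reduce to $-(1-\zeta)r^2\varrho\,\partial_tJ$, whose coefficient is independent of time. Integration by parts and the Cauchy--Schwarz inequality bound their total by $C\sup_t(\int r^2q^2dr)^{1/2}=O(\sqrt\eta)$.

Altogether,
\begin{equation}
I(t)\le I(0)+C\int_0^tI\,dt'+C\sqrt\eta .
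\end{equation}
At $t=0$ we have $y=r-R_0$ and $P=B=U=0$, so $I(0)=O(\eta^2)$. Gronwall's inequality gives $I=O(\sqrt\eta)$ on $[0,T]$.

For any small $\delta>0$, the integral of $e$ over $\{r\ge\delta,\ |r-R(t)|\ge\delta\}$ therefore tends to zero, uniformly in $t$. Outside the wall this forces $F(\varphi)\to F(v)$ uniformly. Inside, the variation of $F(\varphi)$ over $[\delta,R(t)-\delta]$ tends to zero. Its mean over $[\delta,2\delta]$ is $o(1)$ initially and changes by $o(1)$, so $\varphi\to0$ there. Since $w^{3/2}\le CV$ near $v$ and $\int V=O(\eta)$, Eq.~(\ref{Rbar}) gives $\bar R(t)\to R(t)$. This completes the proof of Result 5. The same argument applies to the oscillating solutions of (\ref{acc}) over any finite time.

\subsection{The exponential lump}

For $\rho=\rho_0e^{-r/r_0}$, put $\xi=R/r_0$ and $\beta=\Delta A\,\rho_0r_0/2\sigma$. Then
\begin{equation}
{\cal E}=4\pi\sigma r_0^2\Big\{\xi^2-4\beta\big[1-e^{-\xi}(1+\xi+\xi^2/2)\big]\Big\}.
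\end{equation}
The thin-wall threshold is $\beta={\rm e}=2.718\ldots$, so that a wall can be held when
\begin{equation}
\frac{\rho_0r_0}{M^2}>\frac{8{\rm e}}{\pi^2}\quad({\rm SG}),\qquad
\frac{\rho_0r_0}{M^2}>\frac{4{\rm e}}{\pi^2}\int_{-1}^1\sqrt{1+4\varepsilon s^2}\,ds\quad({\rm DSG}),\qquad
\frac{\rho_0r_0}{M^2}>{\rm e}\quad(\varphi^6).
\end{equation}
Below threshold every released bubble collapses. Above it, ${\cal E}$ has a maximum at $R_-$ and a minimum at $R_+>R_-$, given by the two roots of $\xi e^{-\xi}=1/\beta$. Define $R_c>R_+$ by ${\cal E}(R_c)={\cal E}(R_-)$. The bubble is trapped for all time if
\begin{equation}
R_-<R_0<R_c ,
\end{equation}
and it collapses if $R_0<R_-$ or $R_0>R_c$. For large $\beta$, $R_c\simeq2r_0\sqrt\beta$. A trapped bubble first expands if $R_0<R_+$ and first contracts if $R_0>R_+$. Both kinds of motion were reported in \cite{PRL}.

\section{The effect of gravity}\label{gravity}

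We now consider static, spherical, asymptotically flat spacetimes with a regular centre and no horizon. In terms of the proper radial distance $\ell$,
\begin{equation}\label{metric}
ds^2=-N(\ell)^2dt^2+d\ell^2+r(\ell)^2d\Omega^2,\qquad S=4\pi Nr^2,\qquad K=S'/S .
\end{equation}

\subsection{Self-gravitating lump}

Here the metric, the scalar and the matter all respond to one another. The matter is a barotropic fluid filling a ball, with Jordan-frame density $\tilde\rho$ and pressure $\tilde p$ that vanish together at its surface. We assume that the equation of state has $0<d\tilde p/d\tilde\rho\le1/3$ at all positive densities, and that gravity is attractive inside the fluid, $N'\ge0$. We do not assume weak gravity or a monotone density. Indeed, the fluid would accumulate on a wall.

\medskip\noindent\textbf{Result 6.} \emph{In any such solution of the Einstein--scalar--fluid equations with $\varphi\to v$ at infinity, $|\varphi|$ is non-decreasing in $\ell$. In particular, there is no wall between mirror vacua.}\medskip

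The radial component of the Ricci tensor gives
\begin{equation}
K'=-\frac{N'^2}{N^2}-\frac{2r'^2}{r^2}-8\pi G\Big[\varphi'^2+V+\tfrac12A^4(\tilde\rho-\tilde p)\Big]\le0 .
\end{equation}
Since $S\to\infty$, it follows that $K>0$ everywhere.

Define the chemical potential by $d\ln\tilde\mu=d\tilde p/(\tilde\rho+\tilde p)$. Hydrostatic equilibrium reads $NA\tilde\mu=\mu_0$, a constant. The bound on the sound speed makes $\tilde\rho-3\tilde p={\cal T}(\tilde\mu)$ a non-negative, non-decreasing function, which we extend by zero below the surface value of $\tilde\mu$. The scalar equation is
\begin{equation}
\varphi''+K\varphi'=g(\varphi,\ell),\qquad
g(s,\ell)=V'(s)+A^3(s)A'(s)\,{\cal T}\Big(\frac{\mu_0}{N(\ell)A(s)}\Big),
\end{equation}
with the last term omitted outside the ball. The function $g$ is odd in $s$. For $s\ge0$ it is non-increasing in $\ell$, and $g\ge V'$.

Suppose that $u=|\varphi|$ is not non-decreasing. Then on some interval $[0,\ell_*]$ its maximum $u_1$ exceeds $u(\ell_*)$. Let $\ell_1$ be the last point of this interval at which the maximum is attained, so that $\varphi'(\ell_1)=0$. Let $(\ell_1,\ell_2)$, with $\ell_2\le\infty$, be the maximal interval on which $u<u_1$. There we define
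\begin{equation}
Y=\tfrac12\varphi'^2+\int_u^{u_1}g(s,\ell)\,ds,\qquad\text{so that}\qquad
Y'=-K\varphi'^2+\int_u^{u_1}\partial_\ell g\,ds\le-K\varphi'^2 .
\end{equation}
Where $g$ is not differentiable, $\partial_\ell g$ is read as a non-positive measure. Thus $Y$ starts at zero, never increases, and becomes strictly negative. On the other hand $Y\ge V(u_1)-V(u)$. As $\ell\to\ell_2$, this lower bound tends to $0$ if $\ell_2$ is finite, and to $V(u_1)\ge0$ otherwise. The contradiction proves Result 6.

\subsection{Motion in the gravitational field of the lump}

Lastly, we let a spherical wall between unequally coupled vacua move as a test field on a fixed smooth metric (\ref{metric}) with $K>0$. The field obeys (\ref{scaled}) with the curved wave operator, and $\varrho(\ell)$ is smooth, non-increasing and integrable. The conserved energy is $\int S\{e+\varrho[A(\varphi)-A(v)]\}\,d\ell$, where now $e=\frac\eta2(\varphi_t^2/N^2+\varphi_\ell^2)+V/\eta$. Define the effective position $\bar\ell$ by $\int_0^{\bar\ell}S\,d\ell=\int w^{3/2}S\,d\ell$.

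\medskip\noindent\textbf{Result 7.} \emph{For spherical data, parts (ii) and (iii) of Result 5 hold with $R$ and $\bar R$ replaced by $\ell$ and $\bar\ell$, and with}
\begin{equation}\label{EGR}
{\cal E}(\ell)=\sigma S(\ell)-\Delta A\int_0^\ell\varrho S\,d\ell' .
\end{equation}
\emph{The limiting motion obeys $\sigma S(\gamma-1)+{\cal E}(\ell)={\cal E}(\ell_0)$, with $\gamma=(1-\dot\ell^2/N^2)^{-1/2}$.}\medskip

In the proof of (ii), only (\ref{iso}) used flatness. To replace it, suppose that $\bar\ell=\ell_1$ and fix a small $\delta>0$. For small $\eta$, $w$ must exceed $1-\delta$ somewhere in $\ell\ge\ell_1-\delta$. Otherwise $w^{3/2}\le CV$ on that region, and $\int SV\,d\ell=O(\eta)$ would give $\bar\ell<\ell_1$. Since $S$ increases,
\begin{equation}
\int S\,|\partial_\ell w|\,d\ell\ge(1-\delta)\,S(\ell_1-\delta).
\end{equation}
Hence any configuration of bounded energy with $\bar\ell=\ell_1$ has $E\ge{\cal E}(\ell_1)-o(1)$, which is the required barrier.

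For (iii), geodesic normal coordinates about the limiting curve again bring the metric of the $(t,\ell)$ plane to the form $-h^2d\tau^2+dy^2$. The line $t=0$ is the geodesic $\tau=0$. Along the curve $d(S\gamma)/d\tau=S\,{\cal K}\,d\ell/d\tau$, so the equation of motion is again (\ref{cancel}), and (\ref{local}) is unchanged. Taking $\omega_2=S(e\,d\ell+\eta\varphi_t\varphi_\ell\,dt)$ gives $d\omega_2=-S\varrho\,\partial_tA\;dt\wedge d\ell$. Every estimate of Section \ref{collapse} then holds with $S\,d\ell$ in place of $r^2dr$.

Since ${\cal E}'=S(\sigma K-\Delta A\varrho)$, some thin bubbles are trapped if
\begin{equation}
\Delta A\,\varrho>\sigma\Big(\frac{2r'}r+\frac{N'}N\Big)
\end{equation}
at some radius. If the opposite strict inequality holds everywhere, all thin bubbles released from rest collapse. The term $N'/N$ represents the weight of the wall.

\section{Summary and Conclusion}\label{concl}

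We have turned the numerical observation that a central lump can prevent the collapse of a domain wall into a proved criterion. The effect comes from the pressure $\rho\,\Delta A$, and not from a general repulsion between walls and matter. It is absent for mirror vacua. For these there is no static closed wall of any shape or thickness around a central lump. In spherical symmetry this remains true when gravity and the response of the fluid are included in full, provided that gravity is attractive in the fluid and the sound speed does not exceed $1/\sqrt3$.

For the SG, DSG and $\varphi^6$ walls, the barrier (\ref{Etheta}) prevents collapse for all time, at finite thickness and without symmetry. In the thin-wall limit the criterion is sharp, both for the existence of a static wall and for the fate of a released bubble. For spherical motion, the survival criterion extends to the gravitational field of the lump through (\ref{EGR}).

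Some questions remain open. We have proved sharpness only for thin walls, and have followed the collapse only up to any time before $T_c$, not through the final annihilation. Without friction, our results do not exclude a long-lived oscillating remnant of a mirror wall, such as the one seen in \cite{PRL}. The time-dependent problem with a self-gravitating wall and a moving fluid is also not covered.

\begin{thebibliography}{99}
\bibitem{KW} J. Khoury and A. Weltman, Phys. Rev. Lett. {\bf 93}, 171104 (2004).
\bibitem{OP} K. A. Olive and M. Pospelov, Phys. Rev. D {\bf 77}, 043524 (2008).
\bibitem{HK} K. Hinterbichler and J. Khoury, Phys. Rev. Lett. {\bf 104}, 231301 (2010).
\bibitem{Derrick} G. H. Derrick, J. Math. Phys. {\bf 5}, 1252 (1964).
\bibitem{LP} C. Llinares and L. Pogosian, arXiv:1410.2857.
\bibitem{Pearson} J. A. Pearson, arXiv:1409.6570.
\bibitem{LB} C. Llinares and P. Brax, arXiv:1807.06870.
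\bibitem{CAK} {\O}. Christiansen, J. Adamek and M. Kunz, arXiv:2601.15234.
\bibitem{PRL} M. Peyravi, N. Riazi and F. S. N. Lobo, arXiv:1606.05269.
\bibitem{PS} L. Perivolaropoulos and F. Skara, arXiv:2203.10374.
\bibitem{AP} G. Alestas and L. Perivolaropoulos, arXiv:1901.06659.
\bibitem{ABGS} U. S. Aqeel, C. Burrage, O. Gould and P. M. Saffin, arXiv:2510.25499.
\bibitem{HH} A. Hook and J. Huang, JHEP {\bf 06} (2018) 036.
\bibitem{BSSSW} R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, arXiv:2105.13354.
\bibitem{Coleman} S. Coleman, Phys. Rev. D {\bf 15}, 2929 (1977).
\bibitem{Jerrard} R. L. Jerrard, Anal. PDE {\bf 4}, 285 (2011), arXiv:0909.3548.
\bibitem{GJ} B. Galv\~ao-Sousa and R. L. Jerrard, arXiv:1301.5609.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Commun. Math. Phys. {\bf 68}, 209 (1979).
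\bibitem{LN} Y. Li and W.-M. Ni, Commun. Partial Differ. Equ. {\bf 18}, 1043 (1993).
\bibitem{Kato} T. Kato, Israel J. Math. {\bf 13}, 135 (1972).
\bibitem{BK} H. Brezis and T. Kato, J. Math. Pures Appl. {\bf 58}, 137 (1979).
\bibitem{Bog} E. B. Bogomolny, Sov. J. Nucl. Phys. {\bf 24}, 449 (1976).
\bibitem{FF} H. Federer and W. H. Fleming, Ann. Math. {\bf 72}, 458 (1960).
\bibitem{PaSa} L. E. Payne and D. H. Sattinger, Israel J. Math. {\bf 22}, 273 (1975).
\bibitem{KS} R. V. Kohn and P. Sternberg, Proc. R. Soc. Edinburgh A {\bf 111}, 69 (1989).
\bibitem{LL} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (American Mathematical Society, 2001).
\bibitem{Strauss} W. A. Strauss, Commun. Math. Phys. {\bf 55}, 149 (1977).
\end{thebibliography}

\end{document}
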